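\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Two-User Interference Channels with Local Views:\\ A Short Proof of the TDM-Dominating Capacity Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kao and Sabharwal asked what a two-user interference channel can achieve when each transmitter knows only some of the four gains and no state may fall below time-division multiplexing (TDM). They gave the linear deterministic capacity region for seven local views, found that five admit nothing beyond TDM, and extended the results to the Gaussian channel within bounded gaps.

We give a short proof for all seven views and both channel models. Every converse follows from one inequality, proved by the chain rule, and every Gaussian gap comes out smaller.

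Two of the original statements need correction. The region for View~1 lacks an inequality, which we supply. In the Gaussian inner bound for Views~1 and~2, the constant loss also applies to the TDM baseline; we show that for View~2 the statement is otherwise false.
\end{abstract}

\section{Introduction}

Good codes for an interference channel (IC) are matched to its gains, but a transmitter rarely knows all of them, and two transmitters rarely know the same ones. Kao and Sabharwal~\cite{KS} modeled this by giving each transmitter a \emph{local view} of the state. They admitted only policies that do at least as well as TDM in every state, and asked which views allow more. Their answer is that five of the seven symmetric views allow nothing more, while two allow Han--Kobayashi (HK) codes to gain.

The proof in~\cite{KS} expands several families of virtual Z-channels and optimizes their gains one family at a time. It then builds a tower of degraded genie signals and revisits each expansion for the Gaussian channel. Our proof has three ingredients.
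\begin{itemize}
\item \emph{One inequality.} Lemma~\ref{lem:outer} holds in both models and differs between them only by an additive constant. Each converse is therefore proved once. For Views~2, 4, 6 and~7 it is a direct substitution.
\item \emph{A rotation.} For Views~3 and~5, the inequality says that one function on the integers does not decrease along a rotation of a finite cycle. The orbit returns to zero, and this forces TDM.
\item \emph{A potential.} For View~1, the inequality and the HK decoding conditions are the same system of difference constraints. Shortest paths give the converse and the codes for all other states together.
\end{itemize}

We depart from the statements of~\cite{KS} in two places, each justified by a counterexample. The View~1 region stated there contains points that are not achievable, and Theorem~\ref{thm:v1} gives the exact region. Also, the Gaussian policies of~\cite{KS} for Views~1 and~2 run a constant below a deterministic policy, so they meet the TDM baseline only up to a constant. We prove the inner bound in this same sense, with a smaller constant. Proposition~\ref{prop:exact} shows that View~2 has no constant gap if the baseline must be met exactly.

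Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:bounds} proves the two bounds used throughout. Sections~\ref{sec:ld} and~\ref{sec:gauss} state the deterministic and Gaussian results, whose proofs are in the Appendix.

\section{Related Work}\label{sec:related}

Local views were studied for sum rates in~\cite{ALS,AAS}, and later for erasure channels with delayed state in~\cite{VC}. The problem treated here is that of~\cite{KS}, and we know of no other proof of its theorems. We keep several ideas from that paper: measuring an input by the entropy of its top levels, chaining the responses to different states, and the test states for Views~2, 4, 6 and~7. Our rotation is a closed form of its recursion on remainders for View~3.

The linear deterministic model is due to Avestimehr, Diggavi and Tse~\cite{ADT}, and Bresler and Tse~\cite{BT} applied it to the IC. Our inner bound is the HK code~\cite{HK} in the form of Chong, Motani, Garg and El Gamal~\cite{CMG}, with essentially the power split of Etkin, Tse and Wang~\cite{ETW}. Our outer bound uses the side-information method of~\cite{EC,ETW,TT}. The closest work on uncertain gains is that of Raja, Prabhakaran and Viswanath~\cite{RPV}, who use both methods for the compound IC, where the two transmitters have the same knowledge.

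The equivalence between potentials and the absence of negative cycles is classical~\cite[Th.~8.2]{Sch}. Geng, Naderializadeh, Avestimehr and Jafar~\cite{GNAJ} used it to eliminate transmit powers when interference is treated as noise, and~\cite{GJ} treats compound networks. We borrow this device, with common rates in the place of powers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Channel Models}

The Gaussian IC (GIC) with complex state $H=(h_{aa},h_{ab},h_{ba},h_{bb})$ is
\[
Y_a=h_{aa}X_a+h_{ba}X_b+Z_a,\qquad Y_b=h_{bb}X_b+h_{ab}X_a+Z_b .
\]
Codewords have average power at most one, and the noises are white, circular Gaussian and of unit variance. Logarithms are to base two.

In the linear deterministic IC (LDIC), an input is a column of bits, called levels. A link of gain $g\in\{0,1,\dots\}$ delivers the top $g$ levels. Each receiver aligns its two incoming columns at the bottom and adds them modulo two. We abbreviate the state as
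\[
G=(g_{aa},g_{ab},g_{ba},g_{bb})=(A,p,q,B).
\]
A Gaussian state is quantized by $g=\lfloor\log|h|^2\rfloor^+$, and $A,p,q,B$ then denote its quantized gains. Note that
\begin{equation}\label{eq:quant}
2^g-1\le |h|^2<2^{g+1}.
\end{equation}
An equation such as $h_{ab}=h_{aa}$ is to be read as $g_{ab}=g_{aa}$ in the LDIC.

\subsection{Local Views}

The table lists the gains known to each transmitter. In the GIC it knows the corresponding entries of $H$. Receivers know the whole state.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
View & 1&2&3&4&5&6&7\\\hline
Known to $a$ & $A,p,B$ & $A,p,q$ & $A,q,B$ & $A,p$ & $A,B$ & $A,q$ & $A$\\
Known to $b$ & $A,q,B$ & $p,q,B$ & $A,p,B$ & $q,B$ & $A,B$ & $p,B$ & $B$\\
Known to both & $A,B$ & $p,q$ & $A,B$ & none & $A,B$ & none & none\\\hline
\end{tabular}
\end{center}
A \emph{class} is the set of states with given values of the gains known to both. Within a class, any view of $a$ occurs together with any view of $b$.

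\subsection{Policies and the TDM-Dominating Capacity Region}

A \emph{policy} assigns to each view of a transmitter a sequence of codebooks, indexed by the block length $n$, whose rates tend to a limit $r_a$ or $r_b$. Messages are independent and uniform. The policy is \emph{achievable} if both error probabilities tend to zero in every state.

Let $C_a=A$ in the LDIC and $C_a=\log(1+|h_{aa}|^2)\ge A$ in the GIC, and define $C_b$ likewise. A policy is \emph{TDM-dominating} if each class has $\alpha,\beta\ge0$ with $\alpha+\beta=1$ such that
\begin{equation}\label{eq:tdm}
r_a\ge\alpha C_a,\qquad r_b\ge\beta C_b\qquad\text{throughout the class.}
\end{equation}
This is equivalent to the criterion of~\cite{KS} that $r_a/C_a+r_b/C_b\ge1$ whenever $C_aC_b>0$. Indeed, the two ratios can be minimized separately over a class, so under that criterion their infima sum to at least one.

For View~$k$, the \emph{TDM-dominating capacity region} $\mathcal C_k(G)$ is the set of nonnegative pairs that lie below the rates at $G$ of some achievable TDM-dominating policy. The region $\mathcal C_k(H)$ is defined in the same way. TDM itself is achievable under every view and can be used on all other classes. We therefore work within one class, with $\alpha,\beta$ fixed.

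\section{Bounding Techniques}\label{sec:bounds}

\subsection{Inner Bound}

In Views~1 and~2 each transmitter knows its outgoing cross gain, so it can send a common message on the levels that the other receiver hears. Write $x$ and $y$ for the common rates of $a$ and $b$.

\begin{lemma}\label{lem:inner}
In View~1 or~2, assign reals $r_a\ge0$ and $x$ to each LDIC view of $a$, and $r_b\ge0$ and $y$ to each LDIC view of $b$. Suppose that in every state
\begin{equation}\label{eq:hk}
r_a-x'+y'\le\max\{A-i,\,j\},\qquad r_b-y'+x'\le\max\{B-j,\,i\}
\end{equation}
for all $(i,x')\in\{(0,0),(p,x)\}$ and $(j,y')\in\{(0,0),(q,y)\}$. Then these rates are achievable in the LDIC. The rates $(r_a-\log3)^+$ and $(r_b-\log3)^+$, computed from the quantized views, are achievable in the GIC.
\end{lemma}

\begin{IEEEproof}
A negative $x$ can be replaced by zero, because the inequalities containing $+x$ then follow from those that omit it. The same holds for $y$. By a diagonal argument, it suffices to treat a bounded set of states and rates $R_a,R_b$ that are a fixed $\epsilon$ below the claimed ones, or zero.

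Transmitter~$a$ draws $2^{n\min\{x,R_a\}}$ cloud centers and $2^{n(R_a-x)^+}$ satellites for each. In the LDIC the center fills the top $p$ levels and the satellite fills the rest, all with fair bits. In the GIC they are independent Gaussians of variances $1-2^{-p}$ and $2^{-p}$, added together, with the usual small power back-off. Transmitter~$b$ does the same with $y$ and $q$. Each codebook depends only on its owner's quantized view.

Receiver~$a$ looks for a message of $a$ and a center of $b$ that are jointly typical with its output. In a candidate with a wrong message, the center of $a$ is right ($i=p$) or wrong ($i=0$), and that of $b$ is right ($j=0$) or wrong ($j=q$). Each type either does not occur or has at most $2^{n(R_a-x'+y')}$ candidates. The mutual information between the wrong parts and the output, given the right parts, is $\max\{A-i,j\}$ in the LDIC. In the GIC it is
\[
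\log\frac{1+|h_{aa}|^22^{-i}+|h_{ba}|^22^{j-q}}{1+|h_{ba}|^22^{-q}}\ \ge\ \max\{A-i,j\}-\log3
\]
by~\eqref{eq:quant}. So~\eqref{eq:hk} and the union bound make the expected error probability exponentially small, uniformly on the bounded set. Receiver~$b$ is symmetric.

One choice of codebooks then serves all these states, as for compound channels~\cite{BBT}. In the LDIC there are finitely many states. In the GIC, take a $1/n$-net in each quantization cell. It has polynomial size, and moving to the nearest net point changes the output law by $O(n^{-1/2})$ in total variation.
\end{IEEEproof}

\subsection{Outer Bound}

From here on, $X_a,Y_a,\dots$ denote blocks of length $n$. For an input $X$ and an integer $k\ge0$, let $V_k$ be the top $k$ levels of $X$ in the LDIC. In the GIC, let $V_k=\sqrt{2^k-1}\,X+Z'$, where $Z'$ is fresh unit noise. Define
\[
F(k)=\limsup_n\tfrac1n I(X;V_k),
\]
so that $0\le F(k)\le k$. The functions $F_a,F_b$ of the two inputs depend only on the respective views. In a given state, define also
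\[
\lambda_b=\limsup_n\tfrac1n I(X_b;Y_a\mid X_a),\qquad \lambda_a=\limsup_n\tfrac1n I(X_a;Y_b\mid X_b).
\]
By~\eqref{eq:quant} and Fano's inequality, an achievable policy satisfies
\begin{equation}\label{eq:load}
\lambda_b\ge F_b(q),\quad \lambda_a\ge F_a(p),\qquad
\lambda_b\ge r_b\ \text{ if }h_{ba}=h_{bb},\qquad \lambda_a\ge r_a\ \text{ if }h_{ab}=h_{aa}.
\end{equation}

\begin{lemma}\label{lem:outer}
Let $\kappa=0$ in the LDIC and $\kappa=\log5$ in the GIC. In every state, an achievable policy satisfies
\begin{align}
r_a+\lambda_b&\le F_a(i)+F_b(q-j)+\max\{A-i,j\}+\kappa &&(i\ge0,\ 0\le j\le q),\label{eq:oa}\\
r_b+\lambda_a&\le F_b(j)+F_a(p-i)+\max\{B-j,i\}+\kappa &&(j\ge0,\ 0\le i\le p).\label{eq:ob}
\end{align}
In the GIC, $\kappa$ can be replaced by $2$ in~\eqref{eq:oa} if $|h_{ba}|^2=2^q$, and in~\eqref{eq:ob} if $|h_{ab}|^2=2^p$.
\end{lemma}

\begin{IEEEproof}
Let $V$ be the signal $V_i$ of $X_a$, and let $W$ be the signal $V_{q-j}$ of $X_b$. Fano's inequality, the chain rule and the independence of the inputs give
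\[
nr_a-o(n)+I(X_b;Y_a\mid X_a)\le I(X_a,X_b;Y_a)\le I(X_a;V)+I(X_b;W)+I(X_a,X_b;Y_a\mid V,W).
\]
In the LDIC, $V$ and $W$ determine all but the bottom $\max\{A-i,j\}$ levels of $Y_a$, which bounds the last term.

In the GIC, the error $X-2^{-k}\sqrt{2^k-1}\,V_k$ has power at most $2^{-k}$. Subtract these estimates of both inputs from $Y_a$. Since Gaussians maximize entropy, the last term divided by $n$ is at most
\[
\log\big(1+|h_{aa}|^22^{-i}+|h_{ba}|^22^{j-q}\big)\le\max\{A-i,j\}+\log\big(3+|h_{ba}|^22^{-q}\big).
\]
Now apply~\eqref{eq:quant}. The proof of~\eqref{eq:ob} is symmetric.
\end{IEEEproof}

Two consequences will be used often. First, the largest choices of $j$ in~\eqref{eq:oa} and $i$ in~\eqref{eq:ob}, with the other index zero, give
\begin{equation}\label{eq:sum}
r_a+\lambda_b\le\max\{A,q\}+\kappa,\qquad r_b+\lambda_a\le\max\{B,p\}+\kappa .
\end{equation}
Second, by~\eqref{eq:load}, the values $x=F_a(p)$ and $y=F_b(q)$ satisfy~\eqref{eq:hk} up to $\kappa$. So for Views~1 and~2 of the LDIC, condition~\eqref{eq:hk} is necessary as well as sufficient.

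\section{Results for the Linear Deterministic Interference Channel}\label{sec:ld}

\subsection{Opportunity-Enabling Local Views}

\subsubsection{View 1}
By symmetry assume $A\ge B$. Put $\delta=A-B$ and $\bar k=\min\{k,A\}$, and let
\[
M(s,t)=\min_{\ell\in\{0,1,\dots\}}\big[\max\{s,\,t-\ell\delta\}+\ell\delta\beta\big].
\]

\begin{theorem}[View 1]\label{thm:v1}
A pair with $r_a\ge\alpha A$ and $r_b\ge\beta B$ is attained at $G$ by an achievable policy satisfying~\eqref{eq:tdm} if and only if there are $0\le x\le\min\{p,r_a\}$ and $0\le y\le\min\{q,r_b\}$ with
\begin{subequations}\label{eq:v1}
\begin{align}
r_a&\le A-\beta B,\label{v:a}\\
r_a+y&\le\max\{A,q\},\label{v:b}\\
r_a-x&\le(A-p)^+,\label{v:c}\\
r_a-x&\le M\big((A-p)^+,B\big)-\beta B,\label{v:d}\\
r_a-x+y&\le(q-A)^++M\big((A-p)^+,\bar q\big),\label{v:e}\\
r_b&\le\beta A,\label{v:f}\\
r_b&\le M(0,B),\label{v:g}\\
r_b+x&\le M(p,B),\label{v:h}\\
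r_b+y&\le(q-A)^++M(0,\bar q-\delta)+\beta A,\label{v:i}\\
r_b-y&\le M(0,B-q),\label{v:j}\\
r_b-y+x&\le M(p,B-q).\label{v:k}
\end{align}
\end{subequations}
The region $\mathcal C_1(G)$ consists of the nonnegative pairs below these, over all $\beta\in[0,1]$.
\end{theorem}

For example, at $G=(7,3,2,2)$ the choice $\beta=1$, $x=1$, $y=2$ attains $(3,2)$, which lies outside the TDM region.

With private rates $r_a-x$ and $r_b-y$, the inequalities other than~\eqref{v:g} are ten of the fourteen listed in~\cite{KS}. The other four bound $x$ or $y$ alone. They follow from~\eqref{v:f}, \eqref{v:h}, \eqref{v:i}, the ranges of $x,y$, and $r_b\ge\beta B$.

Inequality~\eqref{v:g} is missing from~\cite{KS}, and it is needed. At $G=(2,3,3,1)$ with $\beta=\frac12$, the values $r_a=x=\frac32$ and $r_b=y=1$ satisfy all fourteen. But at this state~\eqref{v:g} gives $r_b\le\beta$ and~\eqref{v:a} gives $r_a\le2-\beta$. Hence $r_a+r_b\le2$ for every $\beta$.

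\subsubsection{View 2}

\begin{theorem}[View 2]\label{thm:v2}
The region $\mathcal C_2(G)$ is the union, over $\alpha,\beta\ge0$ with $\alpha+\beta=1$, of the nonnegative pairs satisfying
\begin{equation}\label{eq:v2}
r_a\le(A-c)^++\alpha c,\qquad r_b\le(B-c)^++\beta c\qquad\text{for all }c\in\{0,p,q,p+q\}.
\end{equation}
\end{theorem}

At $G=(7,3,2,2)$ the choice $\beta=1$ attains $(2,2)$, again outside the TDM region.

\subsection{TDM-Optimal Local Views}

\begin{theorem}[Views 3--7]\label{thm:tdm}
For $3\le k\le7$, the region $\mathcal C_k(G)$ is the TDM region: the union, over $\alpha,\beta\ge0$ with $\alpha+\beta=1$, of $[0,\alpha A]\times[0,\beta B]$. Moreover, every achievable policy satisfying~\eqref{eq:tdm} has $r_a=\alpha A$ and $r_b=\beta B$ in all states of the class with $AB>0$.
\end{theorem}

Thus the time shares can depend only on $(A,B)$ in Views~3 and~5, and are constant in Views~4, 6 and~7.

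\section{Results for the Gaussian IC}\label{sec:gauss}

\subsection{Main Result}

Assume $A\ge B$. For $B\ge1$ put
\[
N=\frac{A+B}{\gcd(A,B)}=\frac{\operatorname{lcm}(A,B)}{A}+\frac{\operatorname{lcm}(A,B)}{B}.
\]
Define $\Delta_k$ by the following table.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
View $k$ & $\Delta_k$ & Gap stated in~\cite{KS}\\\hline
1, with $A=B$ & $5$ & $4+\log6$\\
1, with $A>B$ & $4\lceil B/\delta\rceil+5$ & at least $4\lceil B/\delta\rceil+6+\log9$\\
2 & $2\log5$ & $2\log6+\log3+4$\\
3, 5 & $(N-1)\log5$ & $(N-1)\log6$\\
4, 6, 7 & $\log5$ & $\log6$\\\hline
\end{tabular}
\end{center}
For Views~3 and~5 with $B=0$, where the formula of~\cite{KS} is undefined, take $\Delta_k=\log3$.

\begin{theorem}[Approximate capacity regions]\label{thm:gauss}
Let $G$ be the quantization of $H$.
\begin{enumerate}
\item If $(r_a,r_b)\in\mathcal C_k(H)$, then $\big((r_a-\Delta_k)^+,(r_b-\Delta_k)^+\big)\in\mathcal C_k(G)$.
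\item For $k\ge3$, $\mathcal C_k(G)\subseteq\mathcal C_k(H)$.
\item For $k\in\{1,2\}$ and any achievable TDM-dominating LDIC policy, some achievable GIC policy has rates at most $\log3$ below it in every state.
\end{enumerate}
\end{theorem}

\subsection{The TDM Baseline in Views 1 and 2}

Part~3 is the inner bound of~\cite{KS}, with $\log3$ in place of $4$. Since $C_a<A+\log3$ and $C_b<B+\log3$, its policy satisfies~\eqref{eq:tdm} to within $2\log3$. One might read the theorem of~\cite{KS} as promising a policy that satisfies~\eqref{eq:tdm} exactly. For View~2 that reading is false.

\begin{proposition}\label{prop:exact}
For every $\Delta\ge0$ there are a Gaussian state $H$ and a pair $(r_a,r_b)\in\mathcal C_2(G)$ with $r_a,r_b>\Delta$ and $(r_a-\Delta,r_b-\Delta)\notin\mathcal C_2(H)$.
\end{proposition}

For View~1 with $A>B$, the exact reading is not established by the argument in~\cite{KS}, and we do not settle it.

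\section{Summary}

One chain-rule inequality and one superposition code determine the deterministic TDM-dominating regions of all seven views. Only Views~1 and~2 can improve on TDM. The Gaussian outer bounds use the same arguments and pay a constant for each application of the inequality.

\appendix

\subsection{Proof for View 1}\label{app:v1}

\emph{Difference constraints.} Let $\phi(t)=\max\{\beta t,-\alpha t\}$. This function is nonnegative and subadditive, and it is additive on nonnegative arguments. It satisfies
\begin{equation}\label{eq:phi}
\phi(s-t)=\max\{s,t\}-\alpha s-\beta t,\qquad \min_{\ell\ge0}\phi(s-t+\ell\delta)=M(s,t)-\alpha s-\beta t .
\end{equation}

Let $a_k$ denote Transmitter~$a$ when its outgoing cross gain is $k$. Its common rate is $x_k$, and its \emph{excess} $e(a_k)\ge0$ is its rate minus $\alpha A$. Define $b_k$, $y_k$ and $e(b_k)$ likewise, using $\beta B$. The transmitters at $G$ are $a_p$ and $b_q$. Form a graph on all the $a_k$, all the $b_k$, and a root $o$, with these labels:
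\[
\begin{array}{l|ccc}
 & o & a_k & b_k\\\hline
\text{position } z & 0 & \bar k & -\bar k\\
\text{toll } c & 0 & k-\bar k & k-\bar k\\
\text{potential } \pi & 0 & x_k-\alpha\bar k & y_k-\beta\bar k
\end{array}
\]
Each $a_k$ owns an \emph{$a$-arc} from each $v\in\{o,a_k\}$ to each $w\in\{o,b_0,b_1,\dots\}$, of \emph{stride} $A+z(w)-z(v)$. Each $b_k$ owns a \emph{$b$-arc} from each $v\in\{o,b_k\}$ to each $w\in\{o,a_0,a_1,\dots\}$, of stride $-B+z(w)-z(v)$. The \emph{cost} of an arc is $\phi(\text{stride})+c(w)$. Its \emph{weight} is its cost minus its owner's excess. Along any walk, the two types of arc alternate except possibly at $o$.

Because $A\ge B$, we have
\[
\max\{A-i,j\}=\max\{A-\bar\imath,\bar\jmath\}+j-\bar\jmath,\qquad \max\{B-j,i\}=\max\{B-\bar\jmath,\bar\imath\}+i-\bar\imath .
\]
By~\eqref{eq:phi}, condition~\eqref{eq:hk} for all states of the class therefore says exactly that
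\begin{equation}\label{eq:arc}
\pi(w)-\pi(v)\le\text{weight}\qquad\text{for every arc }v\to w .
\end{equation}
Such a $\pi$ exists if no cycle has negative weight: let $\pi(w)$ be the infimum of the weights of walks from $o$ to $w$. This is finite because $w$ has an arc back to $o$. So Lemma~\ref{lem:inner} gives the following criterion.
\begin{equation}\label{eq:crit}
\text{If no cycle has negative weight, the given excesses are achievable in the LDIC.}
\end{equation}

\emph{Cheapest walks.} Consider alternating walks from $v$ to $w$ with a given first owner, $m_a$ $a$-arcs and $m_b$ $b$-arcs. Their strides sum to $T=m_aA-m_bB+z(w)-z(v)$. By subadditivity each costs at least $\phi(T)+c(w)$.

This cost is attained. Choose the intermediate vertices as follows: an $a$-arc from position $z$ goes to $b_{A-z}$, and a $b$-arc from position $z$ goes to $a_{(z+B)^+}$. These vertices have no toll. The strides into them are nonnegative, and are zero until the walk reaches $a_0$. From $a_0$ on, the walk alternates between $a_0$ and $b_A$, and every arc leaving either of these has nonnegative stride. So either all strides but the last are zero, or all are nonnegative. In both cases their $\phi$-values sum to $\phi(T)$.

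\emph{Outer bound.} By Lemma~\ref{lem:outer}, an achievable policy satisfies~\eqref{eq:hk} with $x=F_a(p)\le p$ and $y=F_b(q)\le q$ in each state. Capping $x$ at $r_a$ and $y$ at $r_b$ preserves~\eqref{eq:hk}, since $x\le p$ and $y\le q$. Thus~\eqref{eq:arc} holds.

Take $u\in\{a_p,b_q\}$ and $v\in\{o,u\}$. Sum~\eqref{eq:arc} along a cheapest walk from $v$ whose first arc is owned by $u$, and discard the excesses of the later arcs. Minimizing over the length gives
\begin{equation}\label{eq:sixteen}
e(u)+\pi(w)-\pi(v)\le c(w)+\min_{\ell\ge0}\phi\big(D+\ell\delta+z(w)-z(v)\big).
\end{equation}
Here $D=A$ if the first and last arcs are both $a$-arcs, $D=-B$ if both are $b$-arcs, and $D=\delta$ otherwise. For $w\in\{o,a_p,b_q\}$ there are sixteen cases, and~\eqref{eq:phi} turns them into the following.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{last arc is an $a$-arc} & \multicolumn{2}{c|}{last arc is a $b$-arc}\\
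$(u,v)$ & $w=o$ & $w=b_q$ & $w=o$ & $w=a_p$\\\hline
$(a_p,o)$ & $r_a\le A$ & \eqref{v:b} & \eqref{v:a} & $r_a+x\le A-\beta B+p$\\
$(a_p,a_p)$ & \eqref{v:c} & \eqref{v:e} & \eqref{v:d} & $r_a\le A-\beta B+(p-A)^+$\\
$(b_q,o)$ & \eqref{v:f} & \eqref{v:i} & \eqref{v:g} & \eqref{v:h}\\
$(b_q,b_q)$ & $r_b-y\le\beta A$ & $r_b\le\beta A+(q-A)^+$ & \eqref{v:j} & \eqref{v:k}\\\hline
\end{tabular}
\end{center}
In particular~\eqref{eq:v1} is necessary.

\emph{Achievability.} Suppose~\eqref{eq:v1} holds. The five entries written out in the table follow from~\eqref{v:a}, \eqref{v:f}, $x\le p$ and $y\ge0$. So all sixteen cases of~\eqref{eq:sixteen} hold, with $\pi(a_p)$ and $\pi(b_q)$ defined by $x$ and $y$. Give excess zero to every transmitter other than $a_p$ and $b_q$.

A cycle that avoids $o,a_p,b_q$ carries no excess and has nonnegative weight. Cut any other cycle at these three vertices. Each piece is an alternating walk from some $v$ to some $w$, and only its first arc can carry excess. That excess is at most $e(a_p)$ for an $a$-arc and at most $e(b_q)$ for a $b$-arc. By the lower bound on costs and~\eqref{eq:sixteen}, the piece has weight at least $\pi(w)-\pi(v)$. These differences sum to zero around the cycle, so~\eqref{eq:crit} applies. \hfill$\blacksquare$

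\subsection{Proof for View 2}\label{app:v2}

This appendix and the next two keep $\kappa$, so their converses hold in both models.

\emph{Outer bound.} Fix the view of $a$; we may still choose $h_{bb}$. With $h_{bb}=h_{ab}$, \eqref{eq:load} and~\eqref{eq:sum} give $\beta p+F_a(p)\le p+\kappa$. Hence $F_a(i)\le\alpha i+\kappa$ for $i\in\{0,p\}$. With $h_{bb}=h_{ba}$, \eqref{eq:load} gives $\lambda_b-F_b(q-j)\ge\beta j$ for $j\in\{0,q\}$. Substituting both into~\eqref{eq:oa},
\begin{equation}\label{eq:v2out}
r_a\le\alpha i+\max\{A-i,j\}-\beta j+2\kappa=(A-i-j)^++\alpha(i+j)+2\kappa .
\end{equation}
The bound for $b$ is symmetric.

\emph{Achievability.} With $x=\alpha p$ and $y=\beta q$, the same identity turns~\eqref{eq:hk} into~\eqref{eq:v2}. Each transmitter can compute the largest rate that~\eqref{eq:v2} allows from its own view. These rates dominate TDM because $(A-c)^++\alpha c\ge\alpha A$, and likewise for $b$. \hfill$\blacksquare$

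\subsection{Proof for Views 3 \& 5}\label{app:v3}

A policy for View~5 is also one for View~3, with the same classes, so consider View~3. If $AB=0$, the bounds $r_a\le C_a$ and $r_b\le C_b$ suffice for Theorem~\ref{thm:tdm} and for part~1 of Theorem~\ref{thm:gauss}. Let $A,B\ge1$. For $k\ge0$ define
\[
u(k)=\sup\,[F_a(k)-\alpha k],\qquad u(-k)=\sup\,[F_b(k)-\beta k],
\]
with the suprema taken over all views in the class. Both formulas give $u(0)=0$.

Transmitter~$a$ does not know $p$, so each of its views occurs with $p=k$ for every $k\ge0$. In such a state put $\mu=\min\{k,B\}$ and apply~\eqref{eq:ob} with $i=\mu$ and $j=B-\mu$:
\[
\beta B+\lambda_a\le F_a(k-\mu)+F_b(B-\mu)+\mu+\kappa .
\]
One of $k-\mu$ and $B-\mu$ is zero, so the two $F$-terms sum to at most $u(k-B)+\alpha(k-\mu)+\beta(B-\mu)$. Therefore
\begin{equation}\label{eq:step}
\lambda_a-\alpha k\le u(k-B)+\kappa .
\end{equation}
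Since $\lambda_a\ge F_a(k)$, this and its mirror image give
\[
u(k)\le u(k-B)+\kappa\quad(k\ge0),\qquad u(k)\le u(k+A)+\kappa\quad(k\le0).
\]
Choosing $h_{ab}=h_{aa}$ in~\eqref{eq:step} also gives $r_a-\alpha A\le u(A-B)+\kappa$, by~\eqref{eq:load}.

Start at $k_1=A$. Subtract $B$ from a positive term, and add $A$ to a nonpositive one. The sequence stays in $(-B,A]$ and satisfies $k_t\equiv tA\pmod{A+B}$, so $k_N=0$. Hence
\begin{equation}\label{eq:v3out}
r_a-\alpha A\le u(k_2)+\kappa\le\dots\le u(k_N)+(N-1)\kappa=(N-1)\kappa .
\end{equation}
The bound for $b$ is symmetric. With $\kappa=0$ this proves Theorem~\ref{thm:tdm} for these views. \hfill$\blacksquare$

\subsection{Proof for Views 4, 6, \& 7}\label{app:v4}

Fix the view of $a$. In Views~4 and~7 it occurs in a state with $h_{ba}=h_{bb}=h_{aa}$. In View~6 it occurs in a state with $h_{ab}=h_{bb}=h_{aa}$. In either state, \eqref{eq:load} and~\eqref{eq:sum} give $r_a+r_b\le A+\kappa$, while $r_b\ge\beta A$. Hence
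\begin{equation}\label{eq:v4out}
r_a\le\alpha A+\kappa .
\end{equation}
The bound for $b$ is symmetric, which completes the proof of Theorem~\ref{thm:tdm}. \hfill$\blacksquare$

\subsection{Gap between LDIC and GIC Capacity Regions}

Part~2 of Theorem~\ref{thm:gauss} holds because the Gaussian TDM region contains the deterministic one. For part~3, an achievable LDIC policy satisfies~\eqref{eq:hk} by Lemma~\ref{lem:outer}, so Lemma~\ref{lem:inner} applies. For $k\ge2$, part~1 is \eqref{eq:v2out}, \eqref{eq:v3out} or~\eqref{eq:v4out} with $\kappa=\log5$. It remains to prove part~1 for View~1.

Take an achievable Gaussian policy satisfying~\eqref{eq:tdm}, and use the graph of Appendix~\ref{app:v1}. Let $a_p$ and $b_q$ be the transmitters at $H$. Let every other $a_k$ or $b_k$ be the transmitter with outgoing cross gain $2^{k/2}$. By Lemma~\ref{lem:outer}, \eqref{eq:arc} holds with an error of at most $\log5$ on arcs entering $a_p$ or $b_q$, and at most $2$ on all other arcs.

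Replace the excesses of $a_p$ and $b_q$ by $(e-\Delta_1)^+$, and all others by zero. We show that these reduced excesses are achievable in the LDIC.

The cycle $o\to b_A\to o$ with first owner $a_p$ costs $\beta\delta$, and so does the cycle $o\to a_B\to o$ with first owner $b_q$. Each has total error less than $5\le\Delta_1$. So both reduced excesses are at most $\beta\delta$. If $\delta=0$ they vanish, and we are done.

Let $\delta>0$ and $L=\lceil B/\delta\rceil$. Suppose that a simple cycle has negative weight after the reduction. Let it have $m$ $a$-arcs, and $\nu\ge1$ arcs with positive reduced excess. It has at most $m+1$ $b$-arcs, so its strides sum to at least $m\delta-B$. Therefore
\[
\beta(m\delta-B)\le\text{cost}<\text{reduced excess}\le\nu\beta\delta ,
\]
which gives $m\le\nu+L-1$. The cycle thus has at most $2\nu+2L-1$ arcs, and at most two of them enter $a_p$ or $b_q$. Its total error is less than $4\nu+4L\le\nu\Delta_1$.

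Summing~\eqref{eq:arc} around the cycle shows that its original weight is greater than $-\nu\Delta_1$. The reduction raised its weight by at least $\nu\Delta_1$, a contradiction. Now~\eqref{eq:crit} finishes the proof. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:exact}}

Take $H=(2^q,1,2^{q/2},2^{q/2})$, so that $G=(2q,0,q,q)$. Theorem~\ref{thm:v2} with $\alpha=0$ gives $(q,q)\in\mathcal C_2(G)$. Suppose that, for arbitrarily large $q$, an achievable Gaussian policy satisfying~\eqref{eq:tdm} has $r_a,r_b\ge q-\Delta$ at $H$. We bound $F_a(1)$ from both sides.

The mirror image of~\eqref{eq:v2out} gives $r_b\le\beta q+2\kappa$, so $\alpha=O(1/q)$. Change the direct gain of $b$ to $\sqrt q$, which leaves the view of $a$ unchanged. Receiver~$b$ then has total received power at most $q+2$, and $\lambda_a=F_a(1)$ because $h_{ab}=1$. By Fano's inequality, $\beta\log(1+q)+F_a(1)\le\log(2+q)$. Hence $F_a(1)\to0$ as $q\to\infty$.

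On the other hand, at $H$ itself, \eqref{eq:oa} with $i=j=q$ and $\lambda_b\ge r_b$ gives $F_a(q)\ge q-2\Delta-\log5$. The entropy power inequality~\cite{EK} states that
\[
2^{h(U+W)/n}\ge2^{h(U)/n}+2^{h(W)/n}
\]
for independent vectors in $\mathbb C^n$ with densities. Let $s=2^q-1$. Apply it with $U=X_a+Z'/\sqrt s$ and with $W$ white Gaussian of variance $1-1/s$. This gives
\[
2^{F_a(1)}\ge1+\frac{2^{F_a(q)}-1}{s}\ge1+\frac{2^{-2\Delta}}{5}-o(1),
\]
which contradicts $F_a(1)\to0$. \hfill$\blacksquare$

\end{document}
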